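\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{On periodic Costas arrays of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multidimensional Costas array is called periodic if every window of the same size in its periodic extension is a Costas array. In dimensions $2$ and $3$ such an array has the least possible order, which is a power of $2$. Rubio and Torres conjectured that this is so in every dimension. We disprove the conjecture by constructing periodic Costas arrays of order $2^t(2^t-1)$ for all $t\geq 2$. We also show that the smallest counterexample has dimension $4$ and order $6$, and that counterexamples exist in every dimension $m\geq 4$, except possibly for $m\in\{5,7,9,13,17\}$.
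\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $a$ put $[a]=\{0,1,\ldots,a-1\}$. Let $1\leq k<m$, and let $n_1,\ldots,n_m\geq 2$ be integers such that
$$n_1\cdots n_k=n_{k+1}\cdots n_m=n.$$
We regard the box $\Lambda=[n_1]\times\cdots\times[n_m]$ as a subset of $\Z^m$.

\begin{defn}
A set $A\subseteq\Lambda$ is called a \emph{Costas array} of size $(n_1,\ldots,n_k\,;\,n_{k+1},\ldots,n_m)$ if

$(1)$ $A$ is the graph of a bijection from $[n_1]\times\cdots\times[n_k]$ onto $[n_{k+1}]\times\cdots\times[n_m]$;

$(2)$ the $n(n-1)$ vectors $a-b$, where $a,b\in A$ and $a\neq b$, are pairwise distinct.

The numbers $m$, $n$ and $n_i$ are the \emph{dimension}, the \emph{order} and the \emph{sides} of $A$.
\end{defn}

For $m=2$ these arrays were introduced by Costas in connection with sonar signals \cite{Co}. Several generalizations to higher dimensions have been studied, see for example \cite{Dr}. The one above is due to Rubio and Torres \cite{RT1}.

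Repeating $A$ in all directions, we obtain its \emph{periodic extension}
$$\widetilde{A}=A+(n_1\Z\times\cdots\times n_m\Z).$$
A \emph{window} of $\widetilde A$ is a set of the form $(\widetilde{A}-w)\cap\Lambda$, where $w\in\Z^m$.

\begin{defn}
A Costas array $A$ is called \emph{periodic} if every window of $\widetilde{A}$ is a Costas array.
\end{defn}

In 1984 Taylor proved that a periodic Costas array of dimension $2$ has order $2$, see \cite[Theorem~B]{Ta} and \cite{GT}. Rubio and Torres proved in \cite{RT1} that a periodic Costas array of dimension $3$ has order $4$. Since the bijection can be inverted, one may always assume that $k\geq m-k$. Then both results say that the trivial bound $n\geq 2^k$ is an equality. This led to the following conjecture.

\begin{conj}[Rubio and Torres \cite{RT1}]
A periodic Costas array of size $(n_1,\ldots,n_k\,;\,n_{k+1},\ldots,n_m)$ with $k\geq m-k$ has the least possible order, that is, $n=2^k$.
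\end{conj}

There is another notion of periodicity, in which an empty row is added to the array. It leads to circular Costas maps between abelian groups of orders $n$ and $n+1$ \cite{RT2}. These maps were recently classified by Low and Schmidt \cite{LS}. Their theorem does not apply to the conjecture, in which both halves of the array have $n$ cells.

We show that the conjecture is false. Our main result is the following.

\begin{theo}\label{main}
Let $t\geq 2$, and let $2^t-1=a_1\cdots a_r=b_1\cdots b_s$ be two factorizations, each into pairwise coprime factors greater than $1$. Then there is a periodic Costas array of size
$$(a_1,\ldots,a_r,\underbrace{2,\ldots,2}_{t}\;;\;b_1,\ldots,b_s,\underbrace{2,\ldots,2}_{t}).$$
Its order is $2^t(2^t-1)$ and its dimension is $2t+r+s$.
\end{theo}

Every odd number divides $2^t-1$ for some $t\geq 2$. So, taking $r=s=1$, we see that any odd number divides a side in each half of some periodic Costas array. Theorem \ref{main} and one small example give counterexamples in all but five of the dimensions that were open.

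\begin{theo}\label{dimensions}
Let $m\geq 4$ and $m\notin\{5,7,9,13,17\}$. Then there is a periodic Costas array of dimension $m$ whose order is not a power of $2$. The least dimension of a counterexample to the conjecture is $4$, and the least order is $6$.
\end{theo}

We do not know whether there are counterexamples in the five excluded dimensions. We also prove that the order predicted by the conjecture does occur for every $k$.

\begin{theo}\label{least}
For every $k\geq 1$ there is a periodic Costas array of dimension $2k$ all of whose sides are equal to $2$.
\end{theo}

The proof of Theorem \ref{main} starts from the set of pairs $(x,1-x)$ over a finite field, which underlies the Lempel--Golomb construction \cite{Go}. Its differences are distinct even cyclically, but it has an empty row and an empty column. Over a field of order $q^2$ we delete all rows and columns that belong to the subfield of order $q$. The remaining rows, as well as the remaining columns, form $q$ consecutive cosets of a cyclic group of order $q-1$. This gives one periodic direction in each half of the array. If $q=2^t$, we replace the number of a coset by its binary digits; passing to digits is the reshaping used by Drakakis \cite{Dr}. The new directions are periodic because a cyclic shift of a side of length $2$ is a reflection.

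\section{Preliminaries}

In this section we reduce periodicity to a condition on differences in one abelian group. Groups are written additively, except for multiplicative groups of fields.

\begin{defn}
A subset $S$ of an abelian group is called a \emph{Sidon set} if, for $a,b,c,d\in S$ with $a\neq b$, the equality $a-b=c-d$ implies $a=c$ and $b=d$.
\end{defn}

Subsets, translates and automorphic images of Sidon sets are Sidon sets. Condition $(2)$ in the definition of a Costas array means that $A$ is a Sidon set in $\Z^m$.

\begin{lemm}\label{pullback}
Let $\theta:H\rightarrow G$ be a homomorphism of abelian groups and $S\subseteq H$. If $\theta$ is injective on $S$ and $\theta(S)$ is a Sidon set, then $S$ is a Sidon set.
\end{lemm}

\begin{proof}
Let $a-b=c-d$, where $a,b,c,d\in S$ and $a\neq b$. Then $\theta(a)-\theta(b)=\theta(c)-\theta(d)$ and $\theta(a)\neq\theta(b)$. Hence $\theta(a)=\theta(c)$. So $a=c$ and $b=d$.
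\end{proof}

The next lemma is well known, see \cite{Go}. We include its short proof.

\begin{lemm}\label{golomb}
Let $F$ be a field. Then $D=\{(x,1-x):x\in F\setminus\{0,1\}\}$ is a Sidon set in $F^*\times F^*$.
\end{lemm}

\begin{proof}
Let $x,y,z,w\in F\setminus\{0,1\}$ satisfy $x\neq y$ and
$$xw=yz,\qquad (1-x)(1-w)=(1-y)(1-z).$$
Then $x+w=y+z$. So $(T-x)(T-w)=(T-y)(T-z)$ in $F[T]$. Since $x\neq y$, we obtain $x=z$ and $y=w$.
\end{proof}

Given the sides $n_1,\ldots,n_m$, put
$$H_\Lambda=H_1\times\cdots\times H_m,\qquad
H_i=\begin{cases}\Z, & \text{if } n_i=2,\\ \Z_{n_i}, & \text{if } n_i>2.\end{cases}$$
Let $\pi:\Z^m\rightarrow H_\Lambda$ be the natural epimorphism. It is injective on every translate of $\Lambda$.

\begin{lemm}\label{criterion}
Let $A\subseteq\Lambda$ be the graph of a bijection from $[n_1]\times\cdots\times[n_k]$ onto $[n_{k+1}]\times\cdots\times[n_m]$. If $\pi(A)$ is a Sidon set in $H_\Lambda$, then $A$ is a periodic Costas array.
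\end{lemm}

\begin{proof}
Fix $w\in\Z^m$. For $a\in\Lambda$ denote by $a'$ the element of $\Lambda$ with $a'_i\equiv a_i-w_i \pmod{n_i}$ for all $i$. The window $(\widetilde A-w)\cap\Lambda$ is the set $A'=\{a':a\in A\}$. The map $a\mapsto a'$ permutes the values of each coordinate separately. Hence $A'$ is again the graph of a bijection.

If $n_i>2$, then $a'_i=a_i-w_i$ in $H_i$. If $n_i=2$, then the following equalities hold in $\Z$:
$$a'_i=a_i \ \text{ for even } w_i,\qquad a'_i=1-a_i \ \text{ for odd } w_i.$$
Thus $\pi(a')=\sigma(\pi(a))+h$, where $h\in H_\Lambda$ and $\sigma$ is an automorphism of $H_\Lambda$ that changes the signs of some coordinates. Both $\sigma$ and $h$ depend only on $w$. Therefore $\pi(A')=\sigma(\pi(A))+h$ is a Sidon set. By Lemma \ref{pullback}, $A'$ is a Sidon set in $\Z^m$. So every window, including $A$ itself, is a Costas array.
\end{proof}

\section{Periodic Costas arrays: the complement of a subfield}

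In this section we prove Theorem \ref{main}. Let $q$ be a prime power, $F$ the field of order $q^2$, $K$ its subfield of order $q$, and $g$ a generator of $F^*$. The main result of the section is the following statement, in which $q$ need not be even.

\begin{prop}\label{subfield}
There is a bijection of the set $\Z_{q-1}\times[q]$ onto itself whose graph is a Sidon set in the group $(\Z_{q-1}\times\Z)^2$.
\end{prop}

We need an auxiliary lemma. The element $g^{q+1}$ has order $q-1$ and generates $K^*$. So the map
$$\varepsilon:\Z_{q-1}\times\Z\rightarrow F^*,\qquad \varepsilon(u,v)=g^{(q+1)u+v},$$
is a well-defined homomorphism.

\begin{lemm}\label{cosets}
The map $p\mapsto g\,\varepsilon(p)$ is a bijection from $\Z_{q-1}\times[q]$ onto $F\setminus K$.
\end{lemm}

\begin{proof}
The group $F^*/K^*$ is cyclic of order $q+1$ and is generated by $gK^*$. Hence $F\setminus K$ is the disjoint union of the cosets $g^{v+1}K^*$ with $v\in[q]$. For a fixed $v$, the element $g\,\varepsilon(u,v)$ runs over $g^{v+1}K^*$ exactly once as $u$ runs over $\Z_{q-1}$.
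\end{proof}

\begin{proof}[Proof of Proposition \ref{subfield}]
Put
$$S=\{(p,p')\in(\Z_{q-1}\times[q])^2:\ g\,\varepsilon(p)+g\,\varepsilon(p')=1\}.$$
The map $x\mapsto 1-x$ permutes $F\setminus K$. So Lemma \ref{cosets} implies that $S$ is the graph of a bijection of $\Z_{q-1}\times[q]$ onto itself. Consider the homomorphism
$$\theta:(\Z_{q-1}\times\Z)^2\rightarrow F^*\times F^*,\qquad \theta(p,p')=(\varepsilon(p),\varepsilon(p')).$$
It is injective on $S$ by Lemma \ref{cosets}. Its image $\theta(S)$ is contained in the translate $(g^{-1},g^{-1})D$ of the set $D$ from Lemma \ref{golomb}. Hence $\theta(S)$ is a Sidon set, and the claim follows from Lemma \ref{pullback}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $q=2^t$, and let $S$ be the graph given by Proposition \ref{subfield}. By the Chinese remainder theorem, there are isomorphisms
$$\alpha:\Z_{a_1}\times\cdots\times\Z_{a_r}\rightarrow\Z_{q-1},\qquad
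\beta:\Z_{b_1}\times\cdots\times\Z_{b_s}\rightarrow\Z_{q-1}.$$
The homomorphism
$$\delta:\Z^t\rightarrow\Z,\qquad \delta(v_0,\ldots,v_{t-1})=v_0+2v_1+\cdots+2^{t-1}v_{t-1},$$
maps $\{0,1\}^t$ bijectively onto $[q]$.

Let $\Lambda$ be the box with the sides listed in the theorem. All $a_i$ and $b_j$ are odd and greater than $1$, so
$$H_\Lambda=(\Z_{a_1}\times\cdots\times\Z_{a_r})\times\Z^t\times(\Z_{b_1}\times\cdots\times\Z_{b_s})\times\Z^t.$$
Let $\theta=\alpha\times\delta\times\beta\times\delta$. This is a homomorphism from $H_\Lambda$ to $(\Z_{q-1}\times\Z)^2$. The composite $\theta\circ\pi$ is a direct product of two maps, and each of them takes the corresponding half of the box $\Lambda$ bijectively onto $\Z_{q-1}\times[q]$. Therefore the set
$$A=\{a\in\Lambda:\ \theta(\pi(a))\in S\}$$
is the graph of a bijection between the two halves. Moreover, $\theta$ maps $\pi(A)$ bijectively onto $S$. By Lemma \ref{pullback}, $\pi(A)$ is a Sidon set. By Lemma \ref{criterion}, $A$ is a periodic Costas array.
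\end{proof}

\begin{remark}
Let $t=2$ and $g^4=g+1$. The equality $g^e+g^{e'}=1$ holds with $g^e\notin K$ exactly when $\{e,e'\}$ modulo $15$ is one of the pairs
$$\{1,4\},\quad\{2,8\},\quad\{3,14\},\quad\{6,13\},\quad\{7,9\},\quad\{11,12\}.$$
Write each exponent as $5u+v_0+2v_1+1$ with $u\in[3]$ and $v_0,v_1\in[2]$. Taking each pair in both orders, we get the $12$ points of a periodic Costas array of size $(3,2,2\,;\,3,2,2)$.
\end{remark}

\section{Periodic Costas arrays: dimensions of counterexamples}

The purpose of this section is to prove Theorem \ref{dimensions}. The arrays of Theorem \ref{main} have dimension at least $6$, so dimension $4$ is treated separately.

\begin{lemm}\label{six}
The points
\begin{align*}
p_1&=(0,0,0,0), & p_2&=(0,1,0,1), & p_3&=(0,2,1,1),\\
p_4&=(1,2,0,2), & p_5&=(1,0,1,0), & p_6&=(1,1,1,2)
\end{align*}
form a periodic Costas array of size $(2,3\,;\,2,3)$.
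\end{lemm}

\begin{proof}
Each element of $[2]\times[3]$ occurs once in the first two coordinates and once in the last two. So the points form the graph of a bijection. Here $H_\Lambda=\Z\times\Z_3\times\Z\times\Z_3$. Table~1 contains the $15$ differences $\pi(p_j)-\pi(p_i)$ with $j>i$.

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
coordinates $1$ and $3$ & pairs $(j,i)$ & coordinates $2$ and $4$ modulo $3$\\
\hline
$(0,0)$ & $(2,1),\ (6,5)$ & $(1,1),\ (1,2)$\\ \hline
$(1,0)$ & $(4,1),\ (4,2),\ (5,3),\ (6,3)$ & $(2,2),\ (1,1),\ (1,2),\ (2,1)$\\ \hline
$(0,1)$ & $(3,1),\ (3,2),\ (5,4),\ (6,4)$ & $(2,1),\ (1,0),\ (1,1),\ (2,0)$\\ \hline
$(1,1)$ & $(5,1),\ (6,1),\ (5,2),\ (6,2)$ & $(0,0),\ (1,2),\ (2,2),\ (0,1)$\\ \hline
$(1,-1)$ & $(4,3)$ & $(0,1)$\\ \hline
\end{tabular}

\smallskip
Table 1. The differences of the array of order $6$.
\end{center}

These differences are pairwise distinct. The other $15$ differences are their negatives. The negatives of the first row have the entries $(2,2)$ and $(2,1)$ in the last column, and these do not occur in the first row. For the other rows, the negative of the entry in the first column does not occur in that column. Hence all $30$ differences are distinct, and Lemma \ref{criterion} applies.
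\end{proof}

\begin{lemm}\label{primes}
Let $t$ be even. The number $2^t-1$ has at least two distinct prime divisors if $t\geq 4$, and at least three if $t\geq 8$.
\end{lemm}

\begin{proof}
Let $t=2l$ with $l\geq 2$. The factors $2^l-1$ and $2^l+1$ of $2^t-1$ are coprime and greater than $1$. This proves the first statement.

Let $l\geq 4$, and assume that there are only two prime divisors. Then both factors are prime powers. One of them is divisible by $3$, so it equals $3^j$ for some $j\geq 1$. A power of $3$ is congruent to $1$ or $3$ modulo $8$. Hence $3^j=2^l+1$ and $j$ is even. Then $3^{j/2}-1$ and $3^{j/2}+1$ are powers of $2$ that differ by $2$. So they are $2$ and $4$, and $l=3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimensions}]
For $m=4$ the first statement follows from Lemma \ref{six}. In the other cases we apply Theorem \ref{main}. The order $2^t(2^t-1)$ is not a power of $2$ for $t\geq 2$, and the dimension is $2t+r+s$.

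\textbf{Case 1: $m$ is even and $m\geq 6$.} Take $t=(m-2)/2$ and $r=s=1$.

\textbf{Case 2: $m\equiv 3\pmod 4$ and $m\geq 11$.} Take $t=(m-3)/2$. Then $t$ is even and $t\geq 4$. By Lemma \ref{primes}, we can take $r=2$ and $s=1$.

\textbf{Case 3: $m\equiv 1\pmod 4$ and $m\geq 21$.} Take $t=(m-5)/2$. Then $t$ is even and $t\geq 8$. By Lemma \ref{primes}, we can take $r=3$ and $s=2$.

These cases cover all $m\geq 5$ outside $\{5,7,9,13,17\}$. In each of them $r\geq s$, so $k\geq m-k$ and the array is a counterexample to the conjecture.

The conjecture holds for $m\leq 3$ by the results of \cite{Ta} and \cite{RT1} stated in the introduction. Hence the least dimension of a counterexample is $4$. In particular, every counterexample has $k\geq 2$. Its order $n$ is then composite and greater than $2^k\geq 4$, so $n\geq 6$. This value is attained by Lemma \ref{six}.
\end{proof}

\section{Periodic Costas arrays: the least possible order}

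In this section we prove Theorem \ref{least}. We use inversion in the field $F$ of order $2^k$. Its differential properties are well known \cite{Ny}: it has repeated differences only when $k$ is even, and these come from the subfield of order $4$. We choose coordinates so that they are no longer repeated over $\Z$.

Let $k$ be even. Fix an element $\omega\in F^*$ of order $3$ and a basis $e_1,\ldots,e_{k/2}$ of $F$ over $\F_4=\F_2(\omega)$. Let $V$ be the $\F_2$-span of this basis. Denote by $\kappa(x)\in\{0,1\}^k$ the coordinate vector of $x\in F$ in the $\F_2$-basis
$$e_1,\ \omega e_1,\ \ldots,\ e_{k/2},\ \omega e_{k/2}.$$
If $k$ is odd, define $\kappa$ by an arbitrary $\F_2$-basis of $F$. In both cases we regard $\kappa(x)$ as an element of $\Z^k$.

\begin{lemm}\label{support}
Let $k$ be even and $x\in F$. If the vectors $\kappa(x)$ and $\kappa(\omega x)$ have disjoint supports, then $x\in V$.
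\end{lemm}

\begin{proof}
Write $x=\sum x_ie_i$ with $x_i\in\F_4$. The coordinates of $1$, $\omega$, $\omega^2$ in the basis $1,\omega$ are $(1,0)$, $(0,1)$, $(1,1)$. If $x_i\in\{\omega,\omega^2\}$, then one of $x_i$ and $\omega x_i$ equals $\omega^2$ and the other is nonzero. In this case the supports meet. So all $x_i$ belong to $\F_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{least}]
If $k$ is odd, put $c=1$. If $k$ is even, choose $c\in F^*$ that is not of the form $\omega vv'$ with $v,v'\in V$. This is possible because there are at most $(2^{k/2}-1)^2<2^k-1$ nonzero elements of that form. Put $f(0)=0$ and $f(x)=c/x$ for $x\neq 0$. Put
$$P(x)=(\kappa(x),\kappa(f(x)))\in\{0,1\}^{2k},\qquad A=\{P(x):x\in F\}.$$
Since $f$ permutes $F$, the set $A$ is the graph of a bijection of $\{0,1\}^k$. Here $H_\Lambda=\Z^{2k}$. By Lemma \ref{criterion}, it suffices to show that $A$ is a Sidon set in $\Z^{2k}$.

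Assume the contrary. Then there are $x,y,z,w\in F$ such that $\{x,w\}\cap\{y,z\}=\varnothing$ and
\begin{equation}\label{sum}
P(x)+P(w)=P(y)+P(z).
\end{equation}
We have $x\neq w$, since otherwise the $(0,1)$-vectors $P(y)$ and $P(z)$ would both be equal to $P(x)$. Reducing \eqref{sum} modulo $2$, we obtain
$$x+w=y+z\neq 0,\qquad f(x)+f(w)=f(y)+f(z).$$
If all four elements are nonzero, these equalities give $xw=yz$. Then $\{x,w\}=\{y,z\}$, a contradiction.

So by symmetry we may assume that $w=0$. Then $x,y,z$ are nonzero, $x=y+z$ and $1/x=1/y+1/z$. Hence $y^2+yz+z^2=0$. It follows that $z/y$ has order $3$, and so $k$ is even. Interchanging $y$ and $z$ if necessary, we may assume that $z=\omega y$. Then $f(y)=\omega f(z)$.

Since $P(0)=0$, equality \eqref{sum} shows that $P(y)+P(z)$ is a $(0,1)$-vector. Thus $P(y)$ and $P(z)$ have disjoint supports. Lemma \ref{support}, applied to the first and to the last $k$ coordinates, yields $y\in V$ and $f(z)\in V$. Therefore $c=zf(z)=\omega yf(z)$, which contradicts the choice of $c$.
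\end{proof}

\end{document}
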